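# Meissner effect versus spontaneous flux in charged spin-1 Bose gases with ferromagnetic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The competition between diamagnetism and ferromagnetism in a charged spin-1 Bose gas is treated analytically within mean-field theory. It is proved that the weak-field magnetization per particle of the condensed gas is $g\bar m-\bar n_c/2$, where $g$ is the Landé factor, $\bar m$ the spin polarization and $\bar n_c$ the condensate fraction. Contrary to an earlier conclusion, diamagnetism can overcome ferromagnetism in a weak field. At every ferromagnetic coupling, a Meissner phase exists if and only if $g<1/2$. For weak electromagnetic coupling, its boundary with the condensate carrying spontaneous flux is found in closed form. The same criterion holds when the Hartree free energy is minimized over all density matrices and all magnetic fields, of arbitrary direction and spatial profile. Bounds on the magnetization valid at every field are also obtained.

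## I. Introduction

A Bose condensate amplifies both kinds of magnetic response. If the bosons are charged, their orbital motion can expel a magnetic field, as Schafroth showed for the ideal gas [1]. Arias and Joannopoulos found that this expulsion ends in a weakly first-order transition [2], and the weak-field expansion was developed further in Ref. [3]. The ground-state problem with a nonuniform field was studied in Ref. [4]. If instead the bosons carry spin, an arbitrarily weak ferromagnetic (FM) coupling polarizes the gas, and the mean-field phase diagram of the neutral gas has been computed [5,6].

Charge and FM order meet in ferromagnetic superconductors [7]. In phenomenological theories of these materials, flux enters spontaneously once $4\pi M$ exceeds the lower critical field [8]. Condensates of charged vector fields have been studied at the Ginzburg–Landau level [9], and the self-magnetization of free vector bosons was discussed in Ref. [10]. For the ideal charged spin-1 gas, Jian, Qin and Gu proposed from numerical results that $g>1/2$ always gives paramagnetism [11]. Related susceptibility and two-dimensional calculations appear in Ref. [12].

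Qin, Jian and Gu [13] added an FM coupling to this gas and solved the mean-field equations numerically. They concluded that diamagnetism cannot exceed ferromagnetism in a very weak field. They found no superconducting state, and suggested that the mean-field approximation was responsible.

In this paper we show that the same model has a superconducting phase, and we determine where it lies. We then remove the assumption of a uniform induction made in Refs. [1–3,11,13]. As far as we know, neither the phase boundary nor this extension has been obtained before. Section II sets up the free energy and the basic estimates. Section III treats in turn zero induction, weak uniform fields, arbitrary nonuniform fields and finite fields. Section IV is a summary.

## II. The model

We keep the conventions of Ref. [13]. A boson of charge $q$, mass $m^*$ and spin projection $\sigma=1,0,-1$ has the levels

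$$
\left(j+\tfrac12\right)\hbar\omega+\frac{\hbar^2k_z^2}{2m^*}-g\sigma\hbar\omega,\qquad \omega=\frac{qB}{m^*c},\quad g\ge0 .
$$

The FM energy density is $-I[(n_1-n_{-1})^2+n_1^2+n_{-1}^2]$ with $I>0$. Its derivative with respect to $n_\sigma$ is the molecular field of Ref. [13]. With total density $n$ and $k_BT^*=2\pi\hbar^2n^{2/3}/m^*$, the reduced parameters are

$$
t=\frac{T}{T^*},\qquad \bar I=\frac{In}{k_BT^*},\qquad h=\frac{\hbar qH}{m^*ck_BT^*},\qquad \gamma=\frac{q^2n^{1/3}}{2\pi m^*c^2}.
$$

We measure energies in $k_BT$ and lengths in thermal wavelengths, and put

$$
R=t^{-3/2},\quad K=\bar I t^{1/2},\quad x=\frac{\hbar\omega}{k_BT},\quad \eta=\frac ht,\quad \epsilon=4\pi\gamma t^{1/2}.
$$

The spin densities $r=(r_1,r_0,r_{-1})$ add up to $R$. Increasing $R$ at fixed $K$ is an isothermal compression. We write $s=r_1+r_{-1}$, $m=r_1-r_{-1}$ and $Q=m^2+r_1^2+r_{-1}^2=(s^2+3m^2)/2$.

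One spin component has the pressure and free energy

$$
p(\mu,x)=\sum_{l\ge1}\frac{e^{l\mu}}{l^{5/2}}\frac{lx/2}{\sinh(lx/2)},\qquad
\phi(r,x)=\sup_{\mu\le|x|/2}\,[\mu r-p(\mu,x)] .
$$

An equilibrium state is a global minimizer of

$$
G(r,x)=\sum_\sigma\phi(r_\sigma,x)-gmx-KQ+\frac{(x-\eta)^2}{2\epsilon}. \tag{1}
$$

For $x\ne0$ the stationarity conditions are

$$
\mu_\sigma=\mu+g\sigma x+2K\sigma(m+\sigma r_\sigma),\qquad x=\eta+\epsilon\mathcal M, \tag{2}
$$

where $\mu_\sigma=\partial_r\phi(r_\sigma,x)$, $\mathcal M=gm+\mathcal M_d$ and $\mathcal M_d=\sum_\sigma\partial_xp(\mu_\sigma,x)$. These are Eqs. (14) of Ref. [13], with $\bar M=\mathcal M/R$ and $\bar m=m/R$. In the condensed phase $G$ has a cusp at $x=0$, so a minimizer need not solve Eq. (2).

Let $\zeta=\zeta(3/2)$, $N(u)=\mathrm{Li}_{3/2}(e^{-u})$ and $\phi_0(r)=\phi(r,0)$. For $r=N(u)\le\zeta$,

$$
\phi_0=-ur-\mathrm{Li}_{5/2}(e^{-u}),\qquad \phi_0'=-u,\qquad \phi_0''=1/|N'(u)| .
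$$

Thus $\phi_0''$ decreases strictly from $\infty$ to $0$ on $(0,\zeta]$. For $r\ge\zeta$ the function $\phi_0$ is constant.

**Lemma 1.** (i) $\phi_0''$ is convex on $(0,\zeta]$.

(ii) For $x>0$ one has $0\le\phi(r,x)-\phi_0(r)\le rx/2$. The difference is $O(x^2)$ if $r<\zeta$. If $r>\zeta$, then with $c_0=\zeta/(2\sqrt\pi)$,

$$
0\le\phi(r,x)-\phi_0(r)-\tfrac12(r-\zeta)x+c_0x^{3/2}\le\Big(\frac16+\frac{\pi}{r-\zeta}\Big)x^2 . \tag{3}
$$

*Proof.* (i) One has $\phi_0''''=(3\,\mathrm{Li}_{-1/2}^2-\mathrm{Li}_{1/2}\mathrm{Li}_{-3/2})/\mathrm{Li}_{1/2}^5$. The coefficient of $e^{-ku}$ in the numerator is $k\sum_{j=1}^{k-1}W(j/k)$, where

$$
W(z)=4\sqrt{z(1-z)}-\frac1{2\sqrt{z(1-z)}} .
$$

This function is concave, is symmetric about $1/2$, and has zero integral over $(0,1)$. Hence $k^{-1}\sum_jW(j/k)\ge\int_{1/2k}^{1-1/2k}W\ge0$.

(ii) The first bounds follow from $p(\mu,x)\le p(\mu,0)\le p(\mu+x/2,x)$ for $\mu\le0$. For $r<\zeta$ the maximizing $\mu$ stays negative, where $p$ is smooth and even in $x$.

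For $r>\zeta$, let $\psi(z)=\frac z2\coth\frac z2-1=\sum_{k\ge1}2z^2/(z^2+4\pi^2k^2)$. Then

$$
p(x/2,x)=\zeta(5/2)+\tfrac12\zeta x+\sum_l l^{-5/2}\psi(lx).
$$

The function $z^{-5/2}\psi(z)$ is decreasing, is at most $z^{-1/2}/12$, and has integral $c_0$. The last sum therefore lies between $c_0x^{3/2}-x^2/6$ and $c_0x^{3/2}$. The choice $\mu=x/2$ gives the lower bound in Eq. (3).

For $v\ge0$, the inequality $z/(1-e^{-z})\le1+z$ gives

$$
p(x/2,x)-p(x/2-v,x)\le\sum_l\frac{(1-e^{-lv})(1+lx)}{l^{5/2}}\le\zeta v+2x\sqrt{\pi v}.
$$

The upper bound follows because $2x\sqrt{\pi v}-(r-\zeta)v\le\pi x^2/(r-\zeta)$. ∎

The linear and $x^{3/2}$ terms in Eq. (3) are the known weak-field terms of the spinless gas [1–3]. Here we need them with explicit remainders.

## III. Results and discussions

We begin at zero induction, where the free energy is

$$
F(r)=\sum_\sigma\phi_0(r_\sigma)-KQ .
$$

By spin reversal we may take $m\ge0$. At a minimizer define

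$$
r_c=(r_1-\zeta)_+,\qquad \Delta=\tfrac12r_c-gm . \tag{4}
$$

The condensate fraction is $\bar n_c=r_c/R$. The sign of $\Delta$ will decide the competition.

**Theorem 1.** Fix $K>0$.

(a) There are thresholds $R_F\le R_C$, with $\zeta\le R_C\le3\zeta$, such that every minimizer has $m=0$ for $R<R_F$ and $m>0$ for $R>R_F$, and has $r_1<\zeta$ for $R<R_C$ and $r_1>\zeta$ for $R>R_C$. Always $r_0,r_{-1}<\zeta$.

(b) For $R>R_C$ the minimizer $r^*$ is unique and has a positive definite Hessian.

(c) If $g\ge1/2$, then $\Delta<0$ for all $R>R_C$. If $g<1/2$, there is a finite $R_M\ge R_C$ such that $\Delta<0$ for $R_C<R<R_M$ and $\Delta>0$ for $R>R_M$. Whenever $R_M>R_C$, it is given in terms of a parameter $u>0$ by

$$
K=\frac{(1-2g)\,u}{6[\zeta-N(u)]},\qquad
R_M=2N(u)+\frac{\zeta-N(u)}{1-2g}+N\!\Big(\frac{2u}3+2KN(u)\Big). \tag{5}
$$

(d) Let $\kappa=\min\{1/6,\;K\,\mathrm{Li}_{1/2}(e^{-2\zeta K/3})\}$. Then $R_M>R_C$ if $3\kappa/(1-\kappa)<4g^2<1$. This holds for every $K$ when $\sqrt{3/20}<g<1/2$. For every $0<g<1/2$ it holds when $K$ is sufficiently small or sufficiently large.

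*Proof.* (a) Since $\phi_0'(0^+)=-\infty$, all $r_\sigma$ are positive at a minimizer. With $u_\sigma=-\phi_0'(r_\sigma)\ge0$, stationarity reads

$$
u_{-1}=u_1+6Km,\qquad u_0=\tfrac12(u_1+u_{-1})+Ks . \tag{6}
$$

If $m=0$, stability in $m$ also requires $\phi_0''(s/2)\ge6K$. It follows that $r_0,r_{-1}<\zeta$, and that $r_1\ge\zeta$ forces $m>0$.

We now use the exchange argument of monotone optimization [14]. Write $F=P(s,m)+\phi_0(R-s)$. Then

$$
\partial_s\partial_mP=\tfrac14[\phi_0''(r_1)-\phi_0''(r_{-1})]\le0,
$$

with strict inequality if $m>0$ and $r_{-1}<\zeta$. Let $(s,m)$ minimize at $R$ and $(s',m')$ at $R'>R$.

If $s'<s$, exchanging the two minimizers gives

$$
\phi_0(R-s)+\phi_0(R'-s')\le\phi_0(R-s')+\phi_0(R'-s).
$$

This contradicts the convexity of $\phi_0$, which is strict near $R-s<\zeta$. If $s'=s$, then $(s,m)$ minimizes at both densities, so $\phi_0'(R-s)=\phi_0'(R'-s)$, which is impossible. Hence $s'>s$.

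If $m'<m$, the sign of $\partial_s\partial_mP$ gives $P(s,m')+P(s',m)<P(s,m)+P(s',m')$, contradicting minimality. It also excludes $m'=m>0$, because $\partial_mP$ cannot vanish at both points. Thus $s$ and $r_1$ increase strictly with $R$, and so does $m$ once it is positive. This proves (a).

(b) For $r_1>\zeta$ we have $u_1=0$. With $u=6Km$, Eq. (6) becomes

$$
r_{-1}=N(u),\qquad r_1=N(u)+\frac u{6K},\qquad r_0=N(Ks+3Km)=N\!\Big(\frac{2u}3+2KN(u)\Big). \tag{7}
$$

Both $r_{-1}$ and $r_0$ therefore decrease strictly with $R$. In these two variables the Hessian of $F$ is

$$
\begin{pmatrix}\phi_0''(r_{-1})-12K&-6K\\-6K&\phi_0''(r_0)-4K\end{pmatrix}.
$$

It is positive semidefinite at a minimizer $\tilde r$ for any density between $R_C$ and $R$. Since $\phi_0''$ decreases strictly, it is positive definite on the rectangle $r_{-1}<\tilde r_{-1}$, $r_0<\tilde r_0$. This rectangle contains every minimizer at density $R$, which proves (b).

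(c) By (a) and (b), $u$ is continuous and increasing in $R$. It is unbounded because $m>R-3\zeta$. Equation (7) gives

$$
2\Delta=u\Big[\frac{1-2g}{6K}-\frac{\zeta-N(u)}u\Big].
$$

The last fraction decreases strictly from $\infty$ to $0$, since $N$ is strictly convex and $N'(0)=-\infty$. This gives the sign statements. Setting $\Delta=0$ in Eq. (7) gives Eq. (5).

(d) Suppose $R_M=R_C$. Taking limits from the two sides of $R_C$ gives two minimizers at $R_C$. One is $r$, with $r_1\ge\zeta$ and $\Delta\ge0$. The other is $r'$, with $r_1'\le\zeta$. We bound $s-s'$ from both sides.

Put $D=\zeta-r_{-1}$, $d=2\zeta-s'$ and $v(z)=-\phi_0'(\zeta-z)$. Then $v(D)=6Km$, and $\Delta\ge0$ means $D\le(1-2g)m$. By Lemma 1(i), $dv/dz$ is convex and vanishes at $0$, so $v(z)/z^2$ is nondecreasing.

The interval $[\zeta-r_1',\zeta-r_{-1}']$ lies in $[0,d]$ and has the same midpoint. The mean of $dv/dz$ over it is at least $6K$, by Eq. (6), or by stability if it is a single point. In particular $d>0$. If $d\le D$, convexity then gives

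$$
6Kd\le v(d)\le6Km\,(d/D)^2,
$$

so $d\ge D^2/m$. The same bound is trivial if $d>D$. Hence

$$
s-s'=m-2D+d\ge m(1-D/m)^2\ge4g^2m .
$$

On the other hand, $u_0=Ks+3Km$ and $u_0'\ge Ks'$. Convexity of $N$ gives

$$
s-s'=N(u_0')-N(u_0)\le K|N'(u_0')|\,(s-s'+3m).
$$

By Eq. (6), $u_0'$ exceeds the midpoint of $[u_1',u_{-1}']$. On this interval the convex decreasing function $|N'|$ has mean at most $1/(6K)$, so $K|N'(u_0')|\le1/6$. Similarly $r_0'\le s'/2$, so $s'\ge2\zeta/3$ and $u_0'\ge2\zeta K/3$. Thus $K|N'(u_0')|\le\kappa$.

The two bounds give $4g^2\le3\kappa/(1-\kappa)$, contrary to the hypothesis. Finally, $\kappa\to0$ both as $K\to0$ and as $K\to\infty$. ∎

In the variables of Ref. [13], the boundary (5) is the curve $t=R_M^{-2/3}$, $\bar I=KR_M^{1/3}$. At strong coupling it approaches $t=[(1-2g)/\zeta]^{2/3}$.

Next we restore the induction. Let $f(x)$ be the minimum over $r$ of the first three terms of Eq. (1). It is even in $x$. Define

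$$
\eta_c=\inf_{x>0}\Big\{\epsilon\,\frac{f(x)-f(0)}x+\frac x2\Big\}. \tag{8}
$$

For $0\le\eta<\eta_c$ the only equilibrium induction is $x=0$, while for $\eta>\eta_c$ the value $x=0$ is not an equilibrium. Thus $\eta_c>0$ defines the Meissner phase, and $\eta_c<0$ means that flux is present without an applied field. The critical field is $h_c=t\eta_c$.

**Theorem 2.** (a) If $R<R_C$, then $\eta_c\le-\epsilon gm\le0$.

(b) If $R>R_C$, then $\eta_c<\epsilon\Delta$ for every $\epsilon$. When $\eta_c\ge0$, the induction jumps at $\eta_c$ from zero to a value $x_c>0$. As $\gamma\to0$,

$$
h_c=4\pi\gamma\Big(\frac{\bar n_c}2-g\bar m\Big)-2\pi\zeta^2\gamma^2t^2+O(\gamma^3),\qquad
t\,x_c=4\pi\zeta^2\gamma^2t^2\,[1+o(1)] . \tag{9}
$$

(c) For all $t$, $\bar I$ and $\gamma$,

$$
h_c\ge2\pi\gamma\,\big[1-2g-3\zeta t^{3/2}-9\zeta^2\gamma t^2\big]. \tag{10}
$$

*Proof.* (a) All $r_\sigma<\zeta$, so Lemma 1 gives $f(x)\le f(0)-gmx+O(x^2)$.

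(b) We claim that

$$
f(x)=f(0)+\Delta x-c_0x^{3/2}+O(x^2),\qquad x\to0^+ . \tag{11}
$$

The upper bound follows by inserting $r^*$ and using Lemma 1. For the lower bound, the minimizer $r$ at induction $x>0$ may be taken with $m\ge0$. It tends to $r^*$ because $|\phi-\phi_0|\le Rx/2$. Lemma 1 and the positive Hessian then give

$$
f(x)\ge f(0)+k|r-r^*|^2+(\Delta-C|r-r^*|)x-c_0x^{3/2}
$$

with constants $k,C>0$. Completing the square proves Eq. (11).

The expression in braces in Eq. (8) thus tends to $\epsilon\Delta$ from below as $x\to0$. It diverges as $x\to\infty$, because $f(x)-f(0)\ge-gRx$. Its minimum is therefore below $\epsilon\Delta$ and is attained at a largest point $x_c>0$.

At $\eta=\eta_c\ge0$ both $0$ and $x_c$ are equilibria. For any equilibrium $x$ at $\eta>\eta_c$, exchanging minimizers gives $(\eta-\eta_c)(x-x_c)\ge0$. So the induction jumps.

For small $\epsilon$, the bound $f(x)-f(0)\ge-gRx$ gives $x_c=O(\epsilon)$. In that range the braces equal $\epsilon\Delta-\epsilon c_0\sqrt x+\frac x2[1+O(\epsilon)]$. Minimizing gives Eq. (9).

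(c) Summing the lower bounds of Lemma 1 over $\sigma$ and using $m\le R$ gives

$$
f(x)-f(0)\ge\tfrac12[(1-2g)R-3\zeta]\,x-3c_0x^{3/2}.
$$

Insertion into Eq. (8) gives Eq. (10). ∎

For $0<g<1/2$ and $\gamma\to0$, the ferromagnet therefore carries spontaneous flux for $R_F<R<R_M$ and expels flux for $R>R_M$. Under the condition in Theorem 1(d), the Meissner phase begins strictly after the condensation threshold $R_C$. The reason is visible in Eq. (4). Every polarized boson contributes the spin moment $g$, but only the condensed ones contribute the orbital moment $-1/2$. The resulting criterion is a microscopic counterpart of that in Ref. [8], and the jump has the same origin as in Ref. [2].

For example, take $g=0.1$ and $\gamma=10^{-10}$, as in Ref. [13], and $t=0.1$. For every $\bar I>0$ we have $\bar m>1-3\zeta t^{3/2}>0.75$, and Eq. (10) gives $h_c>\pi\gamma$. This strongly polarized gas is a perfect diamagnet.

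The weak-field magnetization curves of Ref. [13] are consistent with our results. Its Figs. 1 and 3 use $t=0.6$, where $R<\zeta$ and there is no condensate, and its Fig. 7 uses $g=1$. They do not reach the region in which diamagnetism wins.

So far the induction has been uniform. A ferromagnetic superconductor might lower its free energy by forming flux tubes or other patterns, so we now allow every field configuration.

Consider a torus of side $L$ with an arbitrary smooth vector potential $\mathbf A$, of any quantized flux. Put

$$
H_A=(-i\nabla-\mathbf A)^2/4\pi,\qquad \mathbf x=\nabla\times\mathbf A/2\pi .
$$

Let $\Gamma\ge0$ be a spin-1 one-body density matrix with $\mathrm{Tr}\,\Gamma=RL^3$. Denote its density by $\rho$, its spin density by $\boldsymbol\Sigma$, and its mean spin populations by $r_\sigma$. With $\langle\cdot\rangle$ the spatial average, the Hartree free energy is

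$$
\mathcal G=\mathcal F-g\langle\boldsymbol\Sigma\cdot\mathbf x\rangle-KQ+\frac U2\langle(\rho-R)^2\rangle+\frac{\langle|\mathbf x-\eta\mathbf e_z|^2\rangle}{2\epsilon}, \tag{12}
$$

$$
\mathcal F=L^{-3}\,\mathrm{Tr}\big[H_A\Gamma+\Gamma\ln\Gamma-(1+\Gamma)\ln(1+\Gamma)\big].
$$

Here $U>0$ is an arbitrary stiffness against density variations, which models the cost of charge imbalance. For ideal-gas Gibbs states in a uniform field, with the flux rounded to an allowed value, $\mathcal G$ tends to Eq. (1) as $L\to\infty$. We call $(\Gamma_L,\mathbf A_L)$ a minimizing sequence if $\mathcal G-\inf\mathcal G\to0$ as $L\to\infty$.

**Theorem 3.** Fix $K>0$, $R>R_C$, $g\ge0$, $U>0$ and $y\ge0$, and let $\eta=\epsilon y$.

(a) If $y<\Delta$, then for every sufficiently small $\epsilon$ each minimizing sequence satisfies $\langle|\mathbf x|^2\rangle\to0$ and $|m|\to m^*$.

(b) If $y>\Delta$, then minimizing sequences satisfy

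$$
\lim_{\epsilon\to0}\ \limsup_{L\to\infty}\ \big\langle|\mathbf x/\epsilon-(y-\Delta)\mathbf e_z|^2\big\rangle=0,
$$

up to an overall sign of $\mathbf x$ when $y=0$.

Part (a) is complete flux expulsion from the bulk at nonzero $\gamma$ and nonzero temperature. Part (b) shows that the leading term of Eq. (9) is sharp among all field configurations.

We use four standard facts.

1. The Gibbs variational principle: for an operator $\mathsf H>0$,
$$\mathrm{Tr}[\mathsf H\Gamma+\Gamma\ln\Gamma-(1+\Gamma)\ln(1+\Gamma)]\ge-\sum_ll^{-1}\mathrm{Tr}\,e^{-l\mathsf H}.$$
2. The Golden–Thompson inequality $\mathrm{Tr}\,e^{-\mathsf H_1-\mathsf H_2}\le\mathrm{Tr}\,e^{-\mathsf H_1}e^{-\mathsf H_2}$ [15].
3. The diamagnetic inequality [16]: for bounded scalar $w\ge0$, the diagonal of the kernel of $e^{-l(H_A-w)}$ is at most $e^{l\sup w}k_l$. Here $k_l\le(l^{-1/2}+L^{-1})^3$ is the free periodic value.
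4. The bound $H_A\ge\pm x_z/2$, obtained by completing a square [16].

We always add $1/L$ to $H_A$, which changes $\mathcal F$ by $R/L$. In all sums and integrals over $l$ below, $e^{-l/L}k_l$ may then be replaced by $l^{-3/2}$. The error, written $o(1)$, vanishes as $L\to\infty$ uniformly in $\Gamma$ and $\mathbf A$.

Facts 1–3 give, for every bounded $3\times3$ matrix function $\mathsf V\ge0$,

$$
\mathcal F\ge-L^{-3}\,\mathrm{Tr}\,\mathsf V\Gamma-\big\langle\mathrm{tr}\,\mathrm{Li}_{5/2}(e^{-\mathsf V})\big\rangle-o(1). \tag{13}
$$

Write $u_\sigma=-\phi_0'(r_\sigma)$ and $\Phi=\sum_\sigma\phi_0(r_\sigma)$. The choice $\mathsf V=\mathrm{diag}(u_\sigma)$ gives $\mathcal F\ge\Phi-o(1)$. We also abbreviate

$$
\bar x=\langle x_z\rangle,\qquad X^2=\langle|\mathbf x|^2\rangle,\qquad Y^2=\langle(\rho-R)^2\rangle .
$$

The main step replaces the potential $\pm x_z/2$ in fact 4, which can be large and of either sign, by a small nonnegative one.

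**Lemma 2.** For every $\mathbf A$ and $\Lambda>0$ there is a function $w$ such that

$$
0\le w\le2\Lambda,\qquad H_A\ge w,\qquad \langle w\rangle\ge\frac{|\bar x|}2-\frac{X^2}{16\Lambda}.
$$

*Proof.* If $H_A$ has a zero mode, the field vanishes and $w=0$ works. Otherwise minimize

$$
J=\mathrm{Tr}\,H_A\Theta+\Lambda\int(1-\nu)_+^2
$$

over spinless density matrices $\Theta\ge0$ of arbitrary trace, where $\nu$ is the density of $\Theta$. A minimizer exists because $H_A$ is strictly positive with compact resolvent.

Put $w=2\Lambda(1-\nu)_+$. Adding a small rank-one operator to $\Theta$ shows that $H_A\ge w$. Rescaling $\Theta$ shows that $\mathrm{Tr}\,H_A\Theta=\int w\nu$. Hence

$$
J=\int\big[w-\Lambda(1-\nu)_+^2\big]\le\int w .
$$

Write $\Theta=\sum_j|\psi_j\rangle\langle\psi_j|$, $\chi=\min(1,\nu^{-1/2})$ and $\nabla_A=\nabla-i\mathbf A$. Where $\nu>1$,

$$
\sum_j|\nabla_A(\chi\psi_j)|^2=\nu^{-1}\Big(\sum_j|\nabla_A\psi_j|^2-|\nabla\sqrt\nu|^2\Big).
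$$

Multiplication by $\chi$ therefore does not raise the kinetic energy. Fact 4 applied to the functions $\chi\psi_j$ gives

$$
J\ge\int\Big[\pm\frac{x_z}2\min(\nu,1)+\Lambda(1-\nu)_+^2\Big]\ge\int\Big[\pm\frac{x_z}2-\frac{x_z^2}{16\Lambda}\Big].
$$

Choosing the sign of $\bar x$ completes the proof. ∎

*Proof of Theorem 3.* In Steps 1–3 the vector $r$ lies in a small neighborhood of $r^*$. There $u_1=0$, while $u_0$ and $u_{-1}$ are bounded away from zero. Constants do not depend on $\epsilon$, $L$, $\Gamma$ or $\mathbf A$.

*Step 1: orbital energy.* Fix $0<\theta<1$ and an integer $l_0$. With $w$ from Lemma 2 and $0\le\tau\le\theta$, define

$$
H_\sigma(\tau)=H_A+L^{-1}+u_\sigma-\tau w>0,\qquad p_\sigma(\tau)=L^{-3}\sum_ll^{-1}\mathrm{Tr}\,e^{-lH_\sigma(\tau)} .
$$

Then $dp_\sigma/d\tau=L^{-3}\sum_l\mathrm{Tr}\,we^{-lH_\sigma(\tau)}$. By fact 3, the terms $l\le l_0$ contribute at most $e^{2\Lambda l_0}N(u_\sigma)\langle w\rangle+o(1)$.

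For the remaining terms we use

$$
\sum_{l>l_0}e^{-lE}\le\frac1E-\frac1{E+1/l_0}
$$

and the Birman–Schwinger operators $B_j=w^{1/2}[H_\sigma(0)+j/l_0]^{-1}w^{1/2}$, $j=0,1$. Since $H_A\ge w$, we have $0\le B_1\le B_0\le1$. These terms are therefore bounded by $L^{-3}$ times

$$
\mathrm{Tr}\Big[\frac{B_0}{1-\tau B_0}-\frac{B_1}{1-\tau B_1}\Big]
=\mathrm{Tr}\Big[\frac1{1-\tau B_0}(B_0-B_1)\frac1{1-\tau B_1}\Big]
\le\frac{\mathrm{Tr}(B_0-B_1)}{(1-\theta)^2}.
$$

Using fact 3 again,

$$
L^{-3}\mathrm{Tr}(B_0-B_1)\le\langle w\rangle\int_0^\infty\frac{1-e^{-l/l_0}}{l^{3/2}}\,dl+o(1)=2\sqrt{\pi/l_0}\,\langle w\rangle+o(1).
$$

Now integrate over $\tau$ and apply fact 1 with $\mathsf H=\bigoplus_\sigma H_\sigma(\theta)$. Since $\langle w\rho\rangle\ge(R-2\Lambda/U)\langle w\rangle-UY^2/4$, we obtain

$$
\mathcal F\ge\Phi+\theta\langle w\rangle\Big[R-\frac{2\Lambda}U-e^{2\Lambda l_0}(\zeta+r_0+r_{-1})-\frac{6\sqrt{\pi/l_0}}{(1-\theta)^2}\Big]-\frac U4Y^2-o(1).
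$$

Choose $\theta$ close to $1$, then $l_0$ large, then $\Lambda$ small. The coefficient of $\langle w\rangle$ is then positive and arbitrarily close to $r_c=R-\zeta-r_0-r_{-1}$. Lemma 2 gives, for every small $\delta>0$,

$$
\mathcal F\ge\Phi+\big(\tfrac12r_c-\delta\big)|\bar x|-C_\delta X^2-\tfrac U4Y^2-o(1). \tag{14}
$$

*Step 2: spin energy.* Fix $0<\alpha<1$. Let $\mathbf x'=\mathbf x$ where $|\mathbf x|\le b$, and $\mathbf x'=0$ elsewhere. With $\mathbf S$ the spin matrices, consider

$$
\mathsf V_0=\mathrm{diag}(0,u_0,u_{-1})-(g/\alpha)\,\mathbf S\cdot\mathbf x' .
$$

For a small constant $b$, its lowest eigenvalue is isolated and equals $e_0=-(g/\alpha)x_z'+O(|\mathbf x'|^2)$. The matrix $\mathsf V=\mathsf V_0-e_0$ has one zero eigenvalue and two eigenvalues bounded away from zero. The sum of $\mathrm{Li}_{5/2}(e^{-\,\cdot})$ over those two is analytic in $\mathbf x'$. First-order perturbation theory gives

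$$
\mathrm{tr}\,\mathrm{Li}_{5/2}(e^{-\mathsf V})=\sum_\sigma\mathrm{Li}_{5/2}(e^{-u_\sigma})-\frac g\alpha(r_0+2r_{-1})x_z'+O(|\mathbf x'|^2).
$$

Also $\langle e_0\rho\rangle=-(g/\alpha)R\langle x_z'\rangle+O(X^2+XY)$. Insert these into Eq. (13) and use $R-r_0-2r_{-1}=m$.

Replacing $\mathbf x'$ by $\mathbf x$ costs $O(X^2+XY)$, because $|\boldsymbol\Sigma|\le\rho$ and $|\mathbf x-\mathbf x'|\le\min(|\mathbf x|,|\mathbf x|^2/b)$. The result is

$$
\alpha(\mathcal F-\Phi)-g\langle\boldsymbol\Sigma\cdot\mathbf x\rangle\ge-gm\bar x-C_\alpha(X^2+XY)-o(1). \tag{15}
$$

*Step 3: combination.* Add Eq. (15) to $1-\alpha$ times Eq. (14), and use $C_\alpha XY\le UY^2/4+C_\alpha^2X^2/U$. Take $\alpha$ and the neighborhood of $r^*$ small. For every $\delta>0$ we obtain

$$
\mathcal G\ge F(r)+\big(\tfrac12r_c^*-\delta\big)|\bar x|\mp gm^*\bar x-C_\delta X^2+\frac{\langle|\mathbf x-\eta\mathbf e_z|^2\rangle}{2\epsilon}-o(1). \tag{16}
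$$

The upper sign applies near $r^*$. By time reversal, the lower sign applies near its spin-reversed image.

*Step 4: conclusion.* The zero-field state gives $\limsup_L\inf\mathcal G\le F(r^*)+\eta^2/2\epsilon$. For arbitrary $\Gamma$ and $\mathbf A$, the bounds $\mathcal F\ge\Phi-o(1)$ and $|\langle\boldsymbol\Sigma\cdot\mathbf x\rangle|\le X(R+Y)$ give

$$
\mathcal G-\frac{\eta^2}{2\epsilon}\ge F(r)-(gR+y)X+\Big(\frac1{2\epsilon}-\frac{g^2}{2U}\Big)X^2-o(1).
$$

Along a minimizing sequence, therefore, $X=O(\epsilon)$ and $F(r)\le F(r^*)+O(\epsilon)$ for large $L$. By Theorem 1(b), Eq. (16) applies once $\epsilon$ is small.

If $y<\Delta$, take $\delta<\Delta-y$. Equation (16) gives

$$
\mathcal G-\frac{\eta^2}{2\epsilon}\ge F(r)+(\Delta-y-\delta)|\bar x|+\Big(\frac1{2\epsilon}-C_\delta\Big)X^2-o(1).
$$

For $\epsilon<1/(2C_\delta)$ this forces $X\to0$ and $F(r)\to F(r^*)$, which proves (a).

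If $y>\Delta$, put $\xi=\bar x/\epsilon$ and

$$
E_\pm(\xi)=\tfrac12r_c^*|\xi|\mp gm^*\xi+\tfrac12(\xi-y)^2 .
$$

Equation (16) becomes

$$
\frac{\mathcal G-F(r^*)}\epsilon\ge E_\pm(\xi)+\tfrac12\big\langle|\mathbf x/\epsilon-\xi\mathbf e_z|^2\big\rangle-O(\delta)-C_\delta\,O(\epsilon)-o(1).
$$

The function $E_+$ is strongly convex, with its minimum at $\xi=y-\Delta$. The minimum of $E_-$ is strictly larger, unless $g=0$, when $E_-=E_+$, or $y=0$, when $E_-(\xi)=E_+(-\xi)$. By Eq. (11), the uniform state $x=\epsilon(y-\Delta)$ attains $\min E_++O(\sqrt\epsilon)$. Letting $L\to\infty$, then $\epsilon\to0$, then $\delta\to0$ proves (b). ∎

Finally we return to a uniform induction, now of arbitrary strength. Let $\mathcal L(z)=\coth z-1/z$ be the Langevin function, and let $\bar M_d=\mathcal M_d/R$.

**Theorem 4.** Let $x>0$, and let $r$ minimize Eq. (1) at this $x$. At every temperature and coupling:

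(a) $-\frac12<\bar M_d\le-\frac12\mathcal L(x/2)$.

(b) If $g\ge1/2$, then $\bar M>0$. If $g<1/2$, then $\bar M<0$ for $x>2/(1-2g)$.

(c) If $R>R_C$, then $\bar M\to g\bar m-\bar n_c/2$ as $x\to0^+$.

*Proof.* Put

$$
\rho_{\sigma l}=\frac{e^{l\mu_\sigma}}{l^{3/2}}\frac{lx/2}{\sinh(lx/2)} .
$$

Differentiating $p$ gives

$$
r_\sigma=\sum_l\rho_{\sigma l},\qquad \mathcal M_d=-\tfrac12\sum_{\sigma,l}\rho_{\sigma l}\,\mathcal L(lx/2). \tag{17}
$$

Since $\mathcal L$ is increasing and below $1$, part (a) follows. The second claim in (b) follows from $\mathcal L(x/2)>1-2/x$.

For $g\ge1/2$, spin reversal shows that $m\ge0$. Equation (2) then gives $\mu_1-\mu_0\ge x/2$ and $\mu_1-\mu_{-1}\ge x$. With $z=lx/2$,

$$
\frac{\rho_{1l}-\rho_{-1,l}}{\sum_\sigma\rho_{\sigma l}}\ge\frac{2\sinh z}{1+2\cosh z}=\tfrac32\mathcal L(3z/2)-\tfrac12\mathcal L(z/2)>\mathcal L(z).
$$

Each $l$ therefore contributes positively to $\mathcal M$, which proves (b).

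For (c), we have $r\to r^*$. The chemical potentials $\mu_0$ and $\mu_{-1}$ have negative limits, so these components contribute nothing to $\mathcal M_d$ in the limit. Also $\mu_1\to0$, since $r_1^*>\zeta$.

Fix $a>0$. For $l\le a/x$ we have $\rho_{1l}\le(1+a)l^{-3/2}$, and $\rho_{1l}\to l^{-3/2}$ at fixed $l$. By dominated convergence, these terms carry density $\zeta$ and no orbital moment in the limit. The remaining density $r_c$ lies in terms with $1-2/a<\mathcal L(lx/2)<1$. Letting $a\to\infty$ gives $\mathcal M_d\to-r_c/2$. ∎

Part (a) extends the spinless high-field limit of Ref. [13] to a bound at every field, with spin and coupling included. Part (b) proves the paramagnetism for $g\ge1/2$ proposed in Ref. [11], and shows that it holds at every FM coupling.

For $g\ge1/2$ it also follows that $f$ decreases on $x>0$, so $\eta_c\le0$. For $g<1/2$, Eq. (10) gives $\eta_c>0$ at low temperature. **Hence, for every $\bar I>0$ and $\gamma>0$, the model of Ref. [13] has a Meissner phase if and only if $g<1/2$.**

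## IV. Summary

We have determined when diamagnetism overcomes ferromagnetism in the mean-field charged spin-1 Bose gas. In a weak field the condensed gas is diamagnetic if $\bar n_c>2g\bar m$, and has a positive moment if $\bar n_c<2g\bar m$. For $g<1/2$ the model contains a polarized Meissner phase, whose critical field is given by Eq. (9). As $\gamma\to0$, the boundary between this phase and the flux-carrying condensate is Eq. (5). For small $\gamma$ the Meissner state is globally stable against all nonuniform fields and spin distributions, and the leading critical field is unchanged by them.

These statements have a definite scope. The FM coupling acts on the mean spin populations, so magnetic domains are not described. Equation (12) treats the repulsion at the Hartree level, whereas Coulomb exchange is known to modify Schafroth's solution [17]. The $O(\gamma^2)$ shift and the jump in Eq. (9) are proved only for uniform induction. When the condition in Theorem 1(d) fails, we have not decided whether $R_M$ is given by Eq. (5) or coincides with $R_C$.
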